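\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{observation}[thm]{Observation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}

\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
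\newcommand{\bU}{\mathbb{U}}\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}\newcommand{\ft}{\mathrm{ft}}
\newcommand{\cl}{\mathrm{cl}}\newcommand{\el}{\mathrm{el}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\RMod}{RMod}\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Arc}{Arc}\DeclareMathOperator{\Leg}{Leg}
\DeclareMathOperator{\nb}{nb}\DeclareMathOperator{\Dual}{Dual}
\DeclareMathOperator{\Env}{Env}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\Coll}{Coll}\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\Frob}{Frob}\DeclareMathOperator{\Cyc}{Cyc}
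\DeclareMathOperator{\Free}{Free}\DeclareMathOperator{\PSh}{P}
\DeclareMathOperator{\Tw}{TwCyc}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\title[Enriched cyclic $\infty$-operads]{Enriched Cyclic $\infty$-Operads, Frobenius Algebras, and Koszul Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a cyclic $\infty$-operad enriched in any presentably symmetric monoidal $\infty$-category is the same as an enriched $\infty$-operad with a right module and a nondegenerate pairing, and that field theories on the graphs it decorates are classified by Frobenius algebras. We then prove that Koszul duality over a commutative ring spectrum $k$ gives an equivalence between spaces of twisted cyclic structures. As an example, the cyclic structures on the spectral Lie operad with bracket in degree $d$ are the $k$-orientations of $d+2$ times the tautological line bundle on $\mathbb{RP}^\infty$. Over the sphere they exist only for $d=-2$.
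\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The commutative, associative and Lie operads all have a symmetry that exchanges the output of an operation with its inputs: they are \emph{cyclic operads} in the sense of Getzler and Kapranov \cite{GK}. An algebra over a cyclic operad can carry an invariant inner product, and its operations can then be contracted along arbitrary graphs. This is the mechanism behind Kontsevich's graph homology classes \cite{Kon} and Costello's classification of open field theories \cite{Cos}. Hackney, Robertson and Yau \cite{HRY} described homotopy-coherent contraction along graphs by Segal conditions, and Chu and Haugseng \cite{CH} used their graph categories to define cyclic and modular $\infty$-operads enriched in a symmetric monoidal $\infty$-category $\cV$.

However, these definitions do not say what an algebra over such an object is, and they give no way to decide whether an enriched $\infty$-operad has a cyclic structure. In this paper we settle both questions for every presentably symmetric monoidal $\cV$, and apply the answer to operads in spectra.

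The general theory occupies \S\ref{sec:general}, where we prove the following:
\begin{itemize}
\item Enriched modular $\infty$-operads are the algebras for an $\infty$-operad of one-dimensional bordisms (Theorem~\ref{thm:wiring}). Each enriched modular or cyclic $\infty$-operad $O$ therefore has an explicit \emph{envelope} $\Env(O)$, a symmetric monoidal $\infty$-category built from $O$-decorated graphs, which corepresents $O$-algebras (Theorem~\ref{thm:env}).
\item An enriched cyclic $\infty$-operad $O$ is equivalent to an enriched $\infty$-operad $Q$ with a right module $M$ and a nondegenerate symmetric element of $M$ in arity two (Theorem~\ref{thm:recog}).
\item Symmetric monoidal functors out of $\Env(O)$ are equivalent to $Q$-algebras $A$ with a trace $M\circ_Q A\to\one$ that induces a perfect pairing on $A$ (Theorem~\ref{thm:class}).
\item Over any commutative ring spectrum, a reduced operad of finite type and its Koszul dual have equivalent spaces of twisted cyclic structures, with an explicit change of twist (Theorem~\ref{thm:koszul}).
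\end{itemize}

In \S\ref{sec:ex} we turn to examples. The main one is the spectral Lie operad $\mathrm{Lie}^{(d)}_k$ over a commutative ring spectrum $k$, suspended so that its bracket has degree $d$:
\begin{itemize}
\item The space of cyclic structures on $\mathrm{Lie}^{(d)}_k$ is the space of $k$-orientations of $(d+2)\sigma$, where $\sigma$ is the tautological line bundle on $\mathbb{RP}^\infty$ (Theorem~\ref{thm:lie}).
\item In particular, a cyclic structure exists over $\mathbb Z$ exactly when $d$ is even, over $KO$ exactly when $d\equiv 2 \pmod 4$, and over the sphere spectrum exactly when $d=-2$ (Corollary~\ref{cor:lie}). The classical cyclic structure on the Lie operad thus does not lift to the sphere.
\end{itemize}

When $\cV$ is the $\infty$-category of spaces, results of the same form as our first three have been announced by Barkan and Steinebrunner, and these unenriched statements should be credited to them. They are surveyed in the lecture notes \cite{Ste}, where \S4.3 formulates the description by right modules with a nondegenerate pairing. The associative and commutative cases of the classification are quoted in \cite{BSZ,BZ} from work in preparation. We do not use these announcements. Our proofs work for arbitrary enrichment, as the application to spectra requires.

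Earlier, Willwacher \cite{Wil} proved that passing from an augmented dg cyclic operad to an operad with a pointed right module is homotopically fully faithful. M\"uller and Woike \cite{MW} classified cyclic algebras in bicategories, and the $1$-categorical envelope goes back to Hinich and Vaintrob \cite{HV}. Over a field of characteristic zero, Koszul duality for cyclic operads is due to Getzler and Kapranov \cite{GK}. The extra symmetry on the individual tree spaces underlying the spectral Lie operad was found by Robinson and Whitehouse \cite{RW}.

As in \cite{CH}, our operads have a specified space of colours and no completeness condition is imposed. We describe envelopes in terms of graphs, and do not compare them with bordism categories of surfaces.

\section{General theory}\label{sec:general}

\subsection{Review of algebroids and graphs}
We begin by recalling enriched modular and cyclic $\infty$-operads from \cite{CH}, along with the general results we need.

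\begin{notation}
We fix a presentably symmetric monoidal $\infty$-category $\cV$. A \emph{$\cV$-algebra} is an object of $\CAlg_\cV:=\CAlg(\mathrm{Pr}^L)_{\cV/}$. We write $\Hom$ for its $\cV$-valued mapping objects, and $F^r$ for the right adjoint of a morphism $F$ in $\CAlg_\cV$.

For a small symmetric monoidal $\infty$-category $\cD$, let $\PSh(\cD):=\Fun(\cD^\op,\cV)$ with Day convolution. This is the free $\cV$-algebra on $\cD$, and its commutative algebras are the lax symmetric monoidal functors $\cD^\op\to\cV$ \cite[\S\S 2.2.6, 4.8.1]{HA}. For $F\colon\cC\to\cC'$ in $\CAlg_\cV$ and $R\in\CAlg(\cC)$, \cite[Corollary 4.8.5.21]{HA} gives
\begin{equation}\label{eq:mod}
\Map_{\cC/}(\Mod_R(\cC),\cC')\simeq\Map_{\CAlg(\cC)}(R,F^r\one).
\end{equation}
\end{notation}

We will repeatedly use the following \emph{comparison criterion} \cite[Corollary 4.7.3.16]{HA}: if two $\infty$-categories are monadic over a third, then a functor between them over the third is an equivalence provided it preserves free objects.

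A \emph{cartesian pattern} $\cP$ is an $\infty$-category over finite pointed sets with an inert--active factorization system and a class of elementary objects, such that an object $G$ over $\langle n\rangle$ has exactly $n$ inert maps $G\to G_i$ to elementary objects. Every $\infty$-operad is an example. A \emph{$\cP$-algebra} is a functor $\cP\to\cV^\otimes$ over finite pointed sets that preserves inert maps. Let $\Act_\cP(G)$ be the space of active maps to $G$. The pattern is \emph{extendable} if $\Act_\cP(G)\to\prod_i\Act_\cP(G_i)$ is always an equivalence.

\begin{thm}[{\cite[\S 8]{CH2}}]\label{thm:free}
If $\cP$ is extendable, then restriction $\Alg_\cP(\cV)\to\Fun(\cP^\el,\cV)$ is monadic, and the free algebra on $E$ is given at an elementary object $T$ by
\[\colim_{G\in\Act_\cP(T)}\ \bigotimes_i E(G_i).\]
\end{thm}

\begin{cor}\label{cor:morita}
A morphism of extendable cartesian patterns that is an equivalence on elementary objects, and on spaces of active maps to elementary objects, induces an equivalence on algebras. \qed
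\end{cor}

\begin{defn}[\cite{HRY}]
A \emph{graph} $G$ has a finite set $\Arc(G)$ with a free involution $\dagger$, a finite set of vertices, and disjoint subsets $\nb(v)\subseteq\Arc(G)$ indexed by the vertices. The remaining arcs form the set $\Leg(G)$, and the \emph{edges} are the $\dagger$-orbits. Graphs are assumed connected. We write $\eta$ for the graph with one edge and no vertices, and $\star_n$ for the star with $n$ legs. A graph is \emph{closed} if it has no legs, and a \emph{cycle} is a closed graph whose vertices are all bivalent.

An \emph{embedding} of graphs is a map that is injective on vertices and bijective on each $\nb(v)$. A morphism $\phi\colon G\to G'$ in the category $\bU$ consists of an equivariant map $\phi_0\colon\Arc(G)\to\Arc(G')$ and, for each vertex $v$, an isomorphism class of embeddings $H_v\to G'$ with $\Leg(H_v)\cong\nb(v)^\dagger$ over $\Arc(G')$. The $H_v$ must have disjoint sets of vertices, and if $G$ is closed they may not all be $\eta$. The morphism is inert if all $H_v$ are stars, and active if it restricts to a bijection on legs.
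\end{defn}

By \cite[\S\S 1--2]{HRY}, composition in $\bU$ is given by substituting graphs into vertices. Substitution also identifies the groupoid of active maps out of $G$ with the groupoid of families $(H_v,\ \Leg(H_v)\cong\nb(v)^\dagger)$, except that the family with all $H_v=\eta$ is omitted when $G$ is a cycle. Every map out of a closed graph is active and has closed target.

\begin{defn}[{\cite[\S 3.6]{CH}}]
Let $X$ be a space with a $C_2$-action, written $x\mapsto x^\dagger$. Let $\bU_X$ be the $\infty$-category of graphs with an equivariant \emph{labelling} $\Arc(G)\to X$, and $\bT_X$ its full subcategory of trees. Their opposites are cartesian patterns, via the set of vertices and with the stars as elementary objects. A \emph{modular $\cV$-operad} with colours $X$ is a $\bU_X^\op$-algebra in $\cV$, and a \emph{cyclic $\cV$-operad} is a $\bT_X^\op$-algebra. We write $\Cyc_X(\cV)$ for the $\infty$-category of the latter. The modular operads for all $X$ form the cartesian fibration of \emph{algebroids} $\mathrm{Algd}_{\bU^\op}(\cV)\to\Fun(BC_2,\cS)$.
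\end{defn}

Since $\star_0$ is a tree, our cyclic operads are those called augmented in \cite{CH}.

\subsection{Bordisms and dual pairs}
Our geometric input is the oriented cobordism hypothesis in dimension one \cite{Lur,Har}: evaluation at the positive point identifies symmetric monoidal functors out of the oriented bordism $\infty$-category with dualizable objects. In this section we deduce the version with tangential structure.

\begin{defn}
An \emph{$X$-structure} on a $1$-manifold is an equivariant map from its orientation double cover to $X$. Let $\cB_X$ be the symmetric monoidal $\infty$-category of $1$-dimensional bordisms with $X$-structure. Thus the fibre of $\Map([n],\cB_X)\to\Map([n],\cB_*)$ at a chain of unoriented bordisms is the space of $X$-structures on their composite. The core of $\cB_X$ is the space $\Sigma_X:=\Sym(X)$ of finite sets over $X$, and $\cB_{C_2}$ is the oriented bordism $\infty$-category.
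\end{defn}

\begin{notation}
For a symmetric monoidal $\infty$-category $\cC$, let $\Dual(\cC)$ be the space of perfect pairings $a\otimes a'\to\one$, with $C_2$ exchanging $a$ and $a'$. Its underlying space is that of dualizable objects. The interval, viewed as a \emph{cap} from two points to $\emptyset$ and equipped with its reflection, gives an equivariant map $X\to\Dual(\cB_X)$.
\end{notation}

\begin{propn}\label{prop:ch}
The induced map $\Map^\otimes(\cB_X,\cC)\to\Map_{C_2}(X,\Dual(\cC))$ is an equivalence.
\end{propn}

This is the one-dimensional case of \cite[Theorem 2.4.18]{Lur}. We include a proof, modelled on \cite[\S 3.2]{Lur}.

\begin{proof}
We may assume that all objects of $\cC$ are dualizable. Suppose first that $X=C_2\times Y$, so that an $X$-structure is an orientation together with a map to $Y$. The functor $p\colon\cB_X\to\cB_{C_2}$ is conservative, and factorizations of morphisms lift uniquely along it. Hence $p$ is exponentiable \cite{AF}.

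Let $\cK$ be the $\infty$-category of triples $(K,\ K\to\cB_{C_2},\ p^*K\to\cC)$. It is the full subcategory of $\mathrm{Ar}(\Cat)_{/p}\times_{\Cat}(\Cat)_{/\cC}$ spanned by the cartesian squares. It is closed under the tensor product of these slices, because $\Map(-,Y)$ takes disjoint unions to products. The projection to $K$ is a symmetric monoidal right fibration $\cK\to\Cat$, and $\cK$ has a terminal object $\mathcal H$ by exponentiability. So $\mathcal H$ is symmetric monoidal and $\CAlg(\cK)\simeq\CAlg(\Cat)_{/\mathcal H}$. In particular, symmetric monoidal functors $\cB_X\to\cC$ are symmetric monoidal sections of $\mathcal H\to\cB_{C_2}$.

An object of $\mathcal H$ over $S$ is a functor $a\colon Y^S\to\cC$. A morphism $a\to a'$ over $W\colon S\to S'$ is a map $a(y|_S)\to a'(y|_{S'})$, natural in $y\in\Map(W,Y)$. Every $a\colon Y\to\cC$ is dualizable in $\Fun(Y,\cC)$. As intervals are contractible, its duality data exhibit it as a dualizable object of $\mathcal H$ over the positive point. The oriented cobordism hypothesis for $\mathcal H$ and $\cB_{C_2}$ now identifies the space of sections with $\Map(Y,\cC^\simeq)$, as required.

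A general $X$ is the colimit of the simplicial $C_2$-space $X_\bullet=X\times C_2^{\bullet+1}$, whose terms are of the form just treated. The space of $X_\bullet$-structures on $W$ is the product of the space of $X$-structures with $\mathrm{Or}(W)^{\bullet+1}$, where $\mathrm{Or}(W)$ is the set of orientations. This set is nonempty, so the second factor has contractible realization. Thus $\cB_X\simeq|\cB_{X_\bullet}|$, already on nerves, and the claim follows by taking limits.
\end{proof}

\subsection{Graphs as wiring diagrams}
In this section we replace the graph patterns by $\infty$-operads of bordisms. Descriptions of this kind are familiar for ordinary categories; see \cite{SSR}.

\begin{defn}
Let $\cW_X$ be the underlying $\infty$-operad of $\cB_X^\op$. An operation $(S_1,\dots,S_n)\to T$ is a bordism $T\to\coprod_i S_i$, which we call a \emph{wiring diagram}. Its \emph{realization} is obtained by attaching a cone on each $S_i$. We write $\cT_X\subseteq\cM_X\subseteq\cW_X$ for the suboperads of diagrams whose realization is contractible or connected, respectively. A connected diagram that contains a circle consists only of that circle; let $\cZ_X$ be the space of these diagrams.
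\end{defn}

\begin{thm}\label{thm:wiring}
There are morphisms of patterns $\bU_X^\op\to\cM_X$ and $\bT_X^\op\to\cT_X$, natural in $X$, that induce equivalences on algebras in $\cV$.
\end{thm}

The pattern $\bU_X^\op$ is not extendable, and no graph corresponds to a circle. The main point of the proof is that the cycles nevertheless generate exactly the space $\cZ_X$.

\begin{construction}
For a labelled graph $H$, let $W_H$ consist of one interval for each edge $\{a,a^\dagger\}$, with endpoints $a$ and $a^\dagger$. A labelling of $H$ is the same as an $X$-structure on $W_H$: the orientation pointing towards $a$ receives the label of $a$. This makes $W_H$ a bordism from $\Leg(H)^\dagger$ to $\coprod_w\nb(w)$.

We want $f\colon\bU_X^\op\to\cW_X$ to send $G$ to the list $(\nb(v))_v$ and a morphism to the list $(W_{H_v})_v$. To define it coherently, let $\mathfrak W\to\Fun(BC_2,\cS)$ be the cocartesian fibration for $X\mapsto\cW_X^\op$, and label each graph by its own set of arcs. Since substitution of graphs is gluing of bordisms, our formulas define a functor from $\bU$ to the homotopy category of $\mathfrak W$. The morphisms in its image involve only discrete $C_2$-spaces and bordisms without circles, so they lie in contractible components of the mapping spaces. The functor therefore lifts uniquely to $\bU\to\mathfrak W$. Cocartesian transport along the labellings $\Arc(G)\to X$ now gives $f$, naturally in $X$. It preserves inert maps, active maps and elementary objects. It lands in $\cM_X$, and takes $\bT_X^\op$ into $\cT_X$.
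\end{construction}

\begin{lemma}\label{lem:act}
For a labelled graph $G$, the map
\[\Act_{\bU_X^\op}(G)\to\Act_{\cM_X}(fG)\simeq\prod_v\Act_{\cM_X}(\nb(v))\]
is the inclusion of those components whose composite with $W_G$ is not a circle.
\end{lemma}
\begin{proof}
Let $X=*$ first. A bordism $T\to\coprod S_i$ without circles is a free involution on $T\amalg\coprod S_i$. The connected diagrams with output $T$ other than the circle thus form the groupoid of graphs with legs $T$. The claim is then the description of active maps by substitution.

For general $X$ we compare fibres over an unlabelled active map $G\to G'$ with pieces $H_v$. On the left we get the labellings of $G'$ extending that of $G$. On the right we get the $X$-structures on $\coprod W_{H_v}$ extending the given one on the incoming boundary. These agree, since $W_{G'}$ is obtained by gluing $\coprod W_{H_v}$ to $W_G$.
\end{proof}

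\begin{notation}
Write $\cP:=\bU_X^\op$. Let $\cP'$ be the full subcategory of graphs other than $\star_0$, and let $\cP^+,\cP^\cl\subseteq\cP'$ be spanned by the graphs with legs and the closed graphs. Let $\cM^+\subseteq\cM_X$ be the full suboperad on the nonempty sets, and let $\cJ$ be the $\infty$-category of active maps in $\cM_X$ from objects of $\cM^+$ to the colour $\emptyset$.
\end{notation}

\begin{lemma}\label{lem:cofinal}
The functor $\cP^\cl\to\cJ$ that takes $G$ to $W_G$ is cofinal.
\end{lemma}
\begin{proof}
We must show that $\cP^\cl_{z/}$ is weakly contractible for each $z\in\cJ$. Lemma~\ref{lem:act} for $\star_0$ gives $\cJ^\simeq\simeq(\cP^\cl)^\simeq\amalg\cZ_X$. For $G\in\cP^\cl$ the same lemma says that $(\cP^\cl_{/G})^\simeq$ is the part of $(\cJ_{/W_G})^\simeq$ over the first summand. So the functor is fully faithful, and $\cP^\cl_{z/}$ has an initial object unless $z$ is a circle.

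For a circle $z$, the $\infty$-category $\cP^\cl_{z/}$ is the fibre at $z$ of the gluing functor $\cY_X\to\cZ_X$, where $\cY_X\to\cP^\cl$ is the left fibration that chooses a nullary operation at every vertex. Such a choice forces the graph to be a cycle. Given the unlabelled cycle, the remaining data form an $X$-structure on the glued circle. Hence $\cY_X\simeq\cY_*\times_{\cZ_*}\cZ_X$. As $\cZ_*\simeq BO(2)$ is connected, the fibre is independent of $X$ and $z$, and we may take $X=C_2$.

Then $\cY_X$ is the opposite of the category of oriented cycles, which is Connes's cyclic category. Its classifying space is $K(\mathbb Z,2)$ \cite{Con}, and also $\cZ_X\simeq BSO(2)\simeq K(\mathbb Z,2)$. Suppose that $|\cY_X|\to\cZ_X$ is multiplication by $m$ on $H^2$. Restricted to the automorphisms of the cycle with $n$ vertices, this map classifies the rotation action of $C_n$ on the circle. The Euler class of that action generates $H^2(BC_n;\mathbb Z)\cong\mathbb Z/n$. Thus $m$ is a unit modulo every $n$, so $m=\pm1$. The map is therefore an equivalence, and the fibre is weakly contractible.
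\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wiring}]
In all four patterns the elementary objects form the space $\Sigma_X$. A substitution into a tree gives a tree exactly when all the pieces are trees. Lemma~\ref{lem:act} therefore shows that $\bT_X^\op$ is extendable and that Corollary~\ref{cor:morita} applies to $\bT_X^\op\to\cT_X$. The only connected diagram with an empty input is the identity of $\emptyset$, so the same argument gives $\Alg_{\cM^+}(\cV)\simeq\Alg_{\cP^+}(\cV)$.

Next we show that $\Alg_{\cP'}(\cV)\simeq\Alg_{\cP^+}(\cV)$. All limits and Kan extensions here are relative to finite pointed sets. Let $O$ be a $\cP^+$-algebra and $G\in\cP^\cl$. By the factorization system, the inert maps form a coreflective, and so coinitial, subcategory of $\cP^+_{G/}$. On this subcategory $O$ is right Kan extended from the discrete set of stars of $G$, because $O$ is an algebra. By \cite[Lemma 4.3.2.7]{HTT} the limit over $\cP^+_{G/}$ exists, and a cone is a limit precisely when its maps to the values at the stars are inert. So the $\cP'$-algebras are exactly the right Kan extensions of $\cP^+$-algebras, and \cite[Proposition 4.3.2.15]{HTT} gives the equivalence.

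In $\cP$, the object $\star_0$ receives a unique map from each closed graph, receives none from the other graphs, and maps only to itself. Hence $\cP\simeq\cP'\amalg_{\cP^\cl}(\cP^\cl)^\triangleright$. A $\cP$-algebra is therefore a $\cP^+$-algebra $O^+$ together with an object $O(\emptyset)$ and a map
\[L(O^+):=\colim_{G\in\cP^\cl}\ \bigotimes_v O^+(\nb(v))\longrightarrow O(\emptyset).\]
The functor $L$ preserves sifted colimits, so $\Alg_\cP(\cV)$ is monadic over $\Fun(\Sigma_X,\cV)$. For the free algebra on $E$, the algebra $O^+$ is free and $O(\emptyset)=E(\emptyset)\amalg L(O^+)$.

By Theorem~\ref{thm:free} and the formula for operadic left Kan extension along $\cM^+\subseteq\cM_X$, the free $\cM_X$-algebra has the same description, with the colimit taken over $\cJ$ instead. The two agree by Lemma~\ref{lem:cofinal}, and the comparison criterion finishes the proof.
\end{proof}

\subsection{Envelopes and endomorphisms}
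We can now define algebras over modular and cyclic operads, which from here on we view as $\cM_X$- and $\cT_X$-algebras. Their underlying objects lie in the $\cV$-algebra of \emph{sequences} $\Seq:=\PSh(\Sigma_X)$.

\begin{defn}
For a modular or cyclic $\cV$-operad $O$, let $R_O\in\Alg_{\cW_X}(\cV)\simeq\CAlg(\PSh(\cB_X))$ be its operadic left Kan extension to $\cW_X$. The \emph{envelope} of $O$ is
\[\Env(O):=\Mod_{R_O}(\PSh(\cB_X)),\]
and $F_O\colon\PSh(\cB_X)\to\Env(O)$ is the free module functor.
\end{defn}

\begin{thm}\label{thm:env}
The functor $\Env\colon\mathrm{Algd}_{\bU^\op}(\cV)\to\CAlg_\cV$ has a right adjoint. It takes $\cC$ to a modular operad with colours $\Dual(\cC)$ and operations $\Hom(a_1\otimes\dots\otimes a_n,\one)$. Moreover, for a modular operad $O$ and $S,T\in\Sigma_X$ we have
\[\Hom(F_OS,F_OT)\simeq\Sym(O(\emptyset))\otimes\coprod_{\pi}\ \bigotimes_{B\in\pi}O(B),\]
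where $\pi$ runs over the partitions of $S\amalg T^\dagger$ into nonempty blocks.
\end{thm}
\begin{proof}
We write $\Env$ as a composite of three left adjoints,
\[(X,O)\mapsto(X,R_O)\mapsto(\PSh(\cB_X),R_O)\mapsto\Mod_{R_O}(\PSh(\cB_X)).\]
The first is fibrewise left adjoint to restriction, and hence left adjoint to it by \cite[Proposition 7.3.2.6]{HA}. By Proposition~\ref{prop:ch}, the functor $X\mapsto\PSh(\cB_X)$ is left adjoint to $\Dual$; call the counit $\epsilon$. The second functor is its pullback along the cartesian fibration $(\cC,R)\mapsto\cC$, and so has right adjoint $(\cC,R)\mapsto(\Dual(\cC),\epsilon^rR)$. The third has right adjoint $\cC\mapsto(\cC,\one)$ by \eqref{eq:mod}.

By duality, $\Hom(F_OS,F_OT)\simeq R_O(S\amalg T^\dagger)$. The formula thus says that the natural map $\Sym(O)\to R_O|_{\Sigma_X}$ of commutative algebras in $\Seq$ is an equivalence. Both sides preserve sifted colimits in $O$, so we may take $O$ free. The claim then follows from Theorem~\ref{thm:free}, since a wiring diagram is uniquely a disjoint union of connected ones.
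\end{proof}

\begin{observation}\label{obs:cycenv}
The envelope of a cyclic operad $O$ is that of the modular operad it generates. The latter is given at $S$ by the colimit of $\bigotimes_iO(S_i)$ over connected diagrams $(S_i)\to S$, along the maps that collapse trees. By \eqref{eq:mod}, extensions of $F\colon\PSh(\cB_X)\to\cC$ to $\Env(O)$ are the same as maps of cyclic operads $O\to F^r\one$. So $\Env(O)$ corepresents algebras over $O$ in the sense of \cite{GK}.
\end{observation}

\subsection{Operads with pairings}
Here we introduce the non-cyclic data that will describe cyclic operads. We model enriched $\infty$-operads as algebras for the composition product, following Brantner \cite{Bra} and, for many colours, Zetto \cite{Zet}.

\begin{notation}
Since $\Seq$ is the free $\cV$-algebra on $X$, its endomorphisms form a monoidal $\infty$-category $\Coll\simeq\Fun(X,\Seq)$, with unit $\mathrm{Id}$. For $A\colon X\to\cC$ we write $N\mapsto N\circ A$ for the extension $\Seq\to\cC$. With this convention $\Coll$ acts on $\Seq$ from the right and on $\Fun(X,\cC)$ from the left. The product $\circ$ preserves colimits in the first variable and sifted colimits in the second.

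An \emph{operad} is an associative algebra $Q$ in $\Coll$. Its \emph{right modules} $M$ are taken in $\Seq$, and its \emph{algebras} $A$ are left modules in $\Fun(X,\cC)$. The bar construction gives $M\circ_QA\in\cC$.
\end{notation}

\begin{notation}
Define $\partial\colon\Seq\to\Coll$ by $\partial M(S;x)=M(S\amalg x^\dagger)$. Its left adjoint is $\int K=\colim_{x\in X}K(x)\otimes x^\dagger$. Let $\beta:=\colim_{x\in X_{hC_2}}x\otimes x^\dagger\in\Seq$. A map $\beta\circ A\to\one$ is an equivariant family of pairings $A_x\otimes A_{x^\dagger}\to\one$. By Proposition~\ref{prop:ch}, a map of $\cV$-algebras $\PSh(\cB_X)\to\cC$ is the same as a functor $A\colon X\to\cC$ with such a family of perfect pairings.
\end{notation}

\begin{defn}
An \emph{operad with pairing} is a triple $(Q,M,b)$ consisting of an operad $Q$, a right $Q$-module $M$ and a map of sequences $b\colon\beta\to M$. These form an $\infty$-category $\Pair_X(\cV)$, in which sifted colimits are computed on underlying objects. The unit of $Q$ gives a map $\int Q\to\colim_x Q(x)\otimes Q(x^\dagger)\to\beta\circ Q$. Its composite with $\beta\circ Q\to M$ is adjoint to a map
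\[\theta\colon Q\to\partial M,\]
and we call the triple \emph{nondegenerate} if $\theta$ is an equivalence.
\end{defn}

\begin{defn}
A \emph{Frobenius algebra} for $\pi=(Q,M,b)$ in a $\cV$-algebra $\cC$ is a $Q$-algebra $A$ with a map $M\circ_QA\to\one$ whose restriction to $\beta\circ A$ consists of perfect pairings. We write $\Frob_\pi(\cC)$ for the space of these. Remembering only the pairings gives a map $\Frob_\pi(\cC)\to\Map(\PSh(\cB_X),\cC)$.
\end{defn}

\begin{lemma}\label{lem:endo}
The fibre of this map at $F$ is represented, as a functor of $\pi$, by a nondegenerate triple $\cE(F)$. Its module is the underlying sequence of the $\cW_X$-algebra $F^r\one$. If we use $\theta$ to identify its operad with $\partial F^r\one$, then the pairing and the unit are given by the cap, and the action and the composition are given by the operations of $\cT_X$ that graft stars onto a star.
\end{lemma}
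\begin{proof}
Let $A=F|_X$. The right adjoint of $-\circ A$ provides an endomorphism object $\End_A\in\Coll$, with $\End_A(S;x)=\Hom(FS,A_x)$. By \cite[\S 4.7.1]{HA} this is an operad, and $Q$-algebra structures on $A$ are operad maps $Q\to\End_A$. Let $N$ be the value at $\one$ of the right adjoint of $-\circ_{\End_A}A$. Testing on free modules gives $N(S)=\Hom(FS,\one)$. Since $M\circ_QA\simeq(M\circ_Q\End_A)\circ_{\End_A}A$, maps $M\circ_QA\to\one$ are $Q$-module maps $M\to N$. So $\cE(F):=(\End_A,N,\text{cap})$ represents the fibre.

The map $\theta\colon\Hom(FS,A_x)\to\Hom(FS\otimes A_{x^\dagger},\one)$ composes with the cap. It is an equivalence, whose inverse precomposes with the cup, naturally in $(S,x)$. The action of operations $g_i\in N(S_i\amalg x_i^\dagger)$ on $m\in N(x_1,\dots,x_n)$ is therefore given by precomposing $m\otimes\bigotimes_i g_i$ with the bordism made of $n$ cups and the identity of $\coprod S_i$. This is the operation of the grafted tree, naturally in the labelled tree. For the composition we leave one input of $m$ untouched.
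\end{proof}

By the Yoneda lemma, $\cE$ is a functor on $\cV$-algebras under $\PSh(\cB_X)$.

\begin{construction}\label{con:phi}
We define a functor $\Phi\colon\Cyc_X(\cV)\to\Pair_X(\cV)$. Suppose first that coproduct inclusions in $\cV$ are monomorphisms, as they are in any $\infty$-category of presheaves of spaces. For a cyclic operad $O$, the object $R_O(T)$ is a colimit over all wiring diagrams with output $T$, along the maps that collapse trees. These maps preserve the homotopy type of the realization. The contractible diagrams thus form a component of the indexing $\infty$-category, and this component has a terminal object. So $O(T)\to R_O(T)$ is a coproduct inclusion, and hence a monomorphism.

Now $O\to R_O=F_O^r\one$ is a map of $\cT_X$-algebras. By Lemma~\ref{lem:endo}, the subobjects $\partial O$ and $O$ of $\cE(F_O)$ contain the unit and the pairing, and are closed under the composition and the action. A factorization through a monomorphism is unique if it exists, so all coherences restrict uniquely to these subobjects. We obtain a triple and a map
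\[\Phi(O)=(\partial O,O,b)\longrightarrow\cE(F_O),\]
both natural in $O$.

Let $g\colon\cV\to\cV'$ be a map in $\CAlg(\mathrm{Pr}^L)$ between two such $\infty$-categories. The functor $\Env(O)\to\cV'\otimes_\cV\Env(O)\simeq\Env(gO)$ induces a map $g\cE(F_O)\to\cE(F_{gO})$. It restricts to $g\Phi(O)\to\Phi(gO)$, which is an equivalence because it is one on underlying objects.

For general $\cV$, choose a symmetric monoidal localization $L\colon\cV'\to\cV$, where $\cV'$ consists of presheaves of spaces on the $\kappa$-compact objects of $\cV$ for large $\kappa$. Its right adjoint $L^r$ is lax symmetric monoidal, and we set $\Phi(O):=L\Phi(L^rO)$. By the previous paragraph, enlarging $\kappa$ does not change the result. We also have $\Phi(LO')\simeq L\Phi(O')$ for $O'\in\Cyc_X(\cV')$, since $L$ inverts $O'\to L^rLO'$.
\end{construction}

In all cases $\Phi(O)$ is nondegenerate and its module is the underlying sequence of $O$. In particular, $\Phi$ preserves sifted colimits. We call the operad $\partial O$ in $\Phi(O)$ the \emph{underlying operad} of $O$.

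\subsection{Recognition and classification}
This section contains the proofs of the following two theorems.

\begin{thm}\label{thm:recog}
The functor $\Phi$ is an equivalence from $\Cyc_X(\cV)$ to the full subcategory of nondegenerate triples in $\Pair_X(\cV)$.
\end{thm}

\begin{thm}\label{thm:class}
For every cyclic $\cV$-operad $O$ and every $\cV$-algebra $\cC$, there is a natural equivalence
\[\Map_{\CAlg_\cV}(\Env(O),\cC)\simeq\Frob_{\Phi(O)}(\cC).\]
\end{thm}

Both will follow from a presentation of $\Phi$ on free cyclic operads. This presentation is a homotopical form of the dissymmetry theorem for trees \cite[\S 4.1]{BLL}.

Let $E\in\Seq$, and write $(Q,M,b)=\Phi(\Free E)$. The inclusion of generators $E\to M$ gives a map $\partial E\to\partial M\simeq Q$. By adjunction, the composite $\int\partial E\to\int Q\to\beta\circ Q\to M$ is identified with $\int\partial E\to E\to M$. We get a commutative square of right $Q$-modules
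\begin{equation}\label{eq:dis}
\begin{tikzcd}
(\int\partial E)\circ Q\arrow{r}\arrow{d}&\beta\circ Q\arrow{d}\\
E\circ Q\arrow{r}&M.
\end{tikzcd}
\end{equation}

\begin{propn}\label{prop:dis}
The operad $Q$ is free on $\partial E$, and \eqref{eq:dis} is a pushout.
\end{propn}
\begin{proof}
Both assertions are preserved by change of $\cV$. By Construction~\ref{con:phi} it is therefore enough to treat the universal case. Here $\cV=\Fun(\Sym(\Sigma_X),\cS)$ with Day convolution, and $E$ takes $S$ to the functor represented by the list $(S)$.

A sequence is now a space over $\Sym(\Sigma_X)\times\Sigma_X$. By Theorem~\ref{thm:free}, $M$ is the space of labelled trees, with the map that records the vertices and the legs. Likewise $E$ is the space of labelled stars, $\beta$ is the space of labelled copies of $\eta$, and $Q$ is the space of labelled trees with one leg chosen as the root. By Lemma~\ref{lem:endo} all the structure maps are given by grafting.

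A rooted tree is either an edge, or a rooted star with a rooted tree grafted onto each of its other legs. So the unit and the composition give an equivalence $\mathrm{Id}\amalg(\partial E\circ Q)\simeq Q$. The free operad $Q'$ on $\partial E$ satisfies the same equation, by the construction of free algebras in \cite[Theorem B.2]{BCN}, and the map $Q'\to Q$ is compatible with the two equations. Grade everything by the number of vertices. As $\partial E$ has degree one, the part of $\partial E\circ Q$ in degree $n$ depends only on the part of $Q$ in lower degrees. By induction, $Q'\to Q$ is an equivalence.

Similarly, $E\circ Q$ is the space of labelled trees with a marked vertex, and $\beta\circ Q$ is the space of those with a marked edge. The space $(\int\partial E)\circ Q$ consists of labelled trees with a marked \emph{flag}, meaning a vertex $v$ together with an arc in $\nb(v)$. The two maps out of it send a flag to its vertex and to its edge.

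Fix a point of $\Sym(\Sigma_X)\times\Sigma_X$. The unlabelled trees $t$ with these vertices and legs form a set, so the fibre of $M$ splits as $\coprod_tM_t$. The fibres of the other three corners have one summand for each marking of each $t$, and all four maps are equivalences on summands. The pushout over $M_t$ is thus the product of $M_t$ with the homotopy pushout of the sets
\[\{\text{vertices of }t\}\longleftarrow\{\text{flags of }t\}\longrightarrow\{\text{edges of }t\}.\]
This is the incidence graph of $t$, which is contractible because $t$ is a tree.
\end{proof}

\begin{cor}\label{cor:freepair}
If $\pi'=(Q',M',b')$ is nondegenerate, then restriction $\Map(\Phi(\Free E),\pi')\to\Map(E,M')$ is an equivalence.
\end{cor}
\begin{proof}
For any $\pi'$, the naturality of $\theta$ gives a map
\[\Map(\Phi(\Free E),\pi')\longrightarrow\Map(\partial E,Q')\times_{\Map(\partial E,\partial M')}\Map(E,M').\]
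By Proposition~\ref{prop:dis}, $\Map(\partial E,Q')$ is the space of operad maps $Q\to Q'$. Over such a map, the fibre on the left consists of the $Q$-module maps $M\to M'$ under $\beta\circ Q$. The fibre on the right consists of the maps $E\to M'$ under $\int\partial E$. These agree since \eqref{eq:dis} is a pushout, so the displayed map is an equivalence. When $Q'\simeq\partial M'$, its target is $\Map(E,M')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recog}]
Nondegenerate triples are closed under sifted colimits. On them, the functor $(Q,M,b)\mapsto M$ is conservative and preserves sifted colimits. By Corollary~\ref{cor:freepair} it has the left adjoint $\Phi\Free$. So it is monadic and $\Phi$ preserves free objects, and the comparison criterion applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Neither side changes if we replace $O$ by $L^rO$ and view $\cC$ as a $\cV'$-algebra. We may therefore assume that we are in the first case of Construction~\ref{con:phi}. The map $\Phi(O)\to\cE(F_O)$ is then a Frobenius algebra in $\Env(O)$. Taking its image under functors to $\cC$ defines the comparison map, which lies over $\Map(\PSh(\cB_X),\cC)$. By Observation~\ref{obs:cycenv} and Lemma~\ref{lem:endo}, on fibres over $F$ we get a map
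\[\Map_{\Cyc_X(\cV)}(O,F^r\one)\longrightarrow\Map_{\Pair_X(\cV)}(\Phi(O),\cE(F)).\]
It is natural in $O$ and preserves the underlying map of sequences $O\to F^r\one$. For $O=\Free E$ it is an equivalence, because both sides are $\Map(E,F^r\one)$ by Corollary~\ref{cor:freepair}. Both sides take sifted colimits in $O$ to limits, and every $O$ is a sifted colimit of free cyclic operads.
\end{proof}

\subsection{Koszul duality}\label{sec:koszul}
Theorem~\ref{thm:recog} turns questions about cyclic structures into questions about modules. In this section we use it to compare cyclic structures on an operad and on its Koszul dual. We take $X=*$ and $\cV=\Mod_k$ for a commutative ring spectrum $k$, and write $\sigma$ for the sign representation of $C_2$.

We fix an operad $Q$ that is \emph{reduced}, meaning that $Q(0)=0$ and the unit $k\to Q(1)$ is an equivalence. We also assume that $Q$ is of \emph{finite type}, meaning that each $Q(n)$ is a dualizable $k$-module.

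\begin{notation}
Let $\cR$ be the $\infty$-category of right $Q$-modules. It is a $\cV$-algebra, and the free and forgetful functors are maps of $\cV$-algebras \cite{Zet}. We write $A\in\cR$ for $Q$ as a module over itself, so that $\Hom(A^{\otimes S},W)=W(S)$. Let $\cR^\ft$ and $\cR_{\geq2}$ be the full subcategories of modules of finite type and of modules that vanish in arities $0$ and $1$.

Restriction along the augmentation $Q\to\mathrm{Id}$ makes any sequence a \emph{trivial} module. This functor and its left adjoint $\ind:=-\circ_Q\mathrm{Id}$ are maps of $\cV$-algebras. Every module $W$ is the limit of its arity truncations $\tau_{\leq n}W$, whose layers are trivial. Let $I=\tau_{\le1}A$ be the trivial module $k$ in arity one.
\end{notation}

\begin{defn}
Fix $j\in\mathbb Z$ and put $J=\Sigma^jI$. The \emph{Koszul dual} $K_jQ$ is the endomorphism operad of $J$ in the $\cV$-algebra $\mathrm{Ind}((\cR^\ft)^\op)$. As in Lemma~\ref{lem:endo}, each $W\in\cR^\ft$ gives a right $K_jQ$-module $\bD W$. Explicitly,
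\[K_jQ(S)=\Hom_\cR(J,J^{\otimes S}),\qquad \bD W(S)=\Hom_\cR(W,J^{\otimes S})\simeq(\ind W)(S)^\vee\otimes(S^j)^{\otimes S}.\]
\end{defn}

Thus $K_0Q$ is the dual of the bar construction, presented as a coendomorphism operad as in \cite{Esp,MT}, and the other $K_jQ$ are its operadic suspensions. Normalized bar constructions over $Q$ are finite in each arity. So $K_jQ$ is reduced and of finite type, and $\bD W$ is of finite type.

\begin{defn}
For $W\in\cR_{\geq2}$, a finite set $S$ and $s\in S$, let
\[\gamma_s\colon W(\{s,\bullet\})\otimes Q(S\setminus s)\to W(S)\]
be the action at the input $\bullet$. We say that $W$ is \emph{dualizing} if every $\gamma_s$ is an equivalence. We say that $W$ is \emph{codualizing} if for all $S$ and $t\in S$, the maps $\gamma_s$ with $s\neq t$ exhibit $W(S)$ as a direct sum.

A \emph{twisted cyclic structure} on $Q$ is a dualizing module $M$ such that $M(2)$ is invertible. Its \emph{twist} is $M(2)\in\Pic(k)^{BC_2}$. We write $\Tw(Q)$ for the space of twisted cyclic structures.
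\end{defn}

\begin{observation}\label{obs:untwisted}
By a \emph{cyclic structure} on $Q$ we mean a cyclic $\cV$-operad $O$ with $O(\emptyset)=0$, together with an equivalence of operads $\partial O\simeq Q$. A map $b\colon\beta\to M$ is an equivariant map $k\to M(2)$. When $M(\emptyset)=0$, the triple $(Q,M,b)$ is nondegenerate precisely when this map is an equivalence and $M$ is dualizing. By Theorem~\ref{thm:recog}, the space of cyclic structures on $Q$ is therefore the fibre of $\Tw(Q)\to\Pic(k)^{BC_2}$ at the trivial representation $k$.
\end{observation}

\begin{thm}\label{thm:koszul}
There is an equivalence $\Tw(Q)\simeq\Tw(K_jQ)$ that lies over the automorphism $\ell\mapsto\ell^\vee\otimes S^{(j-1)+(j+1)\sigma}$ of $\Pic(k)^{BC_2}$.
\end{thm}

We will first exchange dualizing and codualizing $Q$-modules, and then apply $\bD$. The first step imitates the passage from functions to closed $2$-forms in Kontsevich's formal symplectic geometry \cite{Kon}.

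\begin{construction}\label{con:psi}
For $W\in\cR$, the internal Hom $[A,W]$ has underlying sequence $S\mapsto W(S\amalg *)$, so we denote it by $\partial W$. It is a right module over the algebra $U:=[A,A]$, which acts by composition at the input $*$. The functor $\partial\colon\cR\to\RMod_U(\cR)$ has the left adjoint $\partial^l=-\otimes_UA$. It preserves colimits, so it also has a right adjoint $\partial^r$.

Since $\partial^l$ is $\cR$-linear, there is a natural $U$-linear map
\begin{equation}\label{eq:leibniz}
(W\otimes\partial W')\oplus(W'\otimes\partial W)\to\partial(W\otimes W').
\end{equation}
It is an equivalence by the formula for Day convolution. In particular $\partial(A^{\otimes S})\simeq\bigoplus_{s\in S}A^{\otimes S\setminus s}\otimes U$, which gives
\begin{equation}\label{eq:radj}
\partial^rY(S)\simeq\bigoplus_{s\in S}Y(S\setminus s).
\end{equation}
Thus $\partial^r\partial W(S)\simeq\bigoplus_{s\in S}W(S)$, and the unit is the diagonal. Define endofunctors of $\cR_{\geq2}$ by
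\[\Psi M:=\cofib(M\to\partial^r\partial M),\qquad\Psi'Z:=\fib(\partial^l\partial Z\to Z).\]
Both $\Hom(\Psi'Z,M)$ and $\Hom(Z,\Psi M)$ are the cofibre of $\Hom(Z,M)\to\Hom_U(\partial Z,\partial M)$, so $\Psi'$ is left adjoint to $\Psi$. Dualizing the cofibre sequence $C_{2+}\to S^0\to S^\sigma$ gives
\begin{equation}\label{eq:two}
\Psi M(2)\simeq S^{1-\sigma}\otimes M(2).
\end{equation}
\end{construction}

\begin{observation}\label{obs:codual}
A module $Z\in\cR_{\geq2}$ is codualizing if and only if $\partial Z$, as a $U$-module in $\Seq$, is free on its part in arity one. Indeed, the value of this free module at $S$ is $\bigoplus_{s\in S}Z(\{s,\bullet\})\otimes Q((S\amalg *)\setminus s)$, and it maps to $Z(S\amalg *)$ by the $\gamma_s$.
\end{observation}

\begin{propn}\label{prop:psi}
The functors $\Psi$ and $\Psi'$ restrict to inverse equivalences between dualizing and codualizing modules.
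\end{propn}
\begin{proof}
Let $M$ be dualizing. For any $t\in S$, the summands of $\partial^r\partial M(S)$ indexed by $s\neq t$ give an equivalence $\bigoplus_{s\neq t}M(S)\simeq\Psi M(S)$. In particular, the $s$-summand identifies $M(\{s,\bullet\})$ with $\Psi M(\{s,\bullet\})$. By the naturality of \eqref{eq:leibniz}, the action at $\bullet$ on $\partial^r\partial M$ carries the $s$-summand to the $s$-summand, by the map $\gamma_s$ for $M$. These maps are equivalences, so $\Psi M$ is codualizing.

Conversely, let $Z$ be codualizing and put $Y=\partial Z\otimes_UA$. By Observation~\ref{obs:codual},
\[Y(S)\simeq\bigoplus_{s\in S}Z(\{s,\bullet\})\otimes Q(S\setminus s).\]
On the $s$-summand of $Y(\{s,\bullet\})$, the input $\bullet$ belongs to the factor $A$. So the map $\gamma_s$ for $Y$ restricts to an equivalence from this summand, tensored with $Q(S\setminus s)$, onto the $s$-summand of $Y(S)$.

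The unit $\partial Z\to\partial Y$ is $U$-linear, and in arity one it includes the $s$-summand of $Y(\{s,*\})$. It is therefore the inclusion of the summands with $s\neq *$. It is also a section of $\partial Y\to\partial Z$, so its cofibre is the $Q$-module $\partial\Psi'Z$. This identifies $\partial\Psi'Z$ with the $*$-summand, on which we have just seen that $\gamma_*$ is an equivalence. Hence $\Psi'Z$ is dualizing.

A map between two dualizing modules, or between two codualizing modules, is an equivalence if it is one in arity two. It remains to check this for the unit and the counit. Evaluation in arity two is a localization $\cR_{\geq2}\to\cV^{BC_2}$, as its left adjoint is fully faithful. Both $\Psi$ and $\Psi'$ preserve the maps it inverts: for $\Psi$ use \eqref{eq:two}, and for $\Psi'$ note that $\partial^l\partial Z(2)\simeq Z(2)\oplus Z(2)$. So the adjunction descends to $\cV^{BC_2}$. There $\Psi$ is an equivalence by \eqref{eq:two}, and hence the unit and the counit are invertible.
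\end{proof}

The next lemma is Koszul duality for right modules; compare \cite{Chi,MT}. We include a proof in our setting.

\begin{lemma}\label{lem:D}
The functor $\bD$ is an equivalence from $(\cR^\ft)^\op$ to the $K_jQ$-modules of finite type. It takes a module concentrated in arity $n$ to a free module generated in arity $n$.
\end{lemma}
\begin{proof}
The functor $\bD$ is exact. If $W$ vanishes below arity $n$, then so does $\bD W$, and $\bD W(n)\simeq W(n)^\vee\otimes(S^j)^{\otimes n}$.

Suppose that $W'$ is concentrated in arity $n$. Then $\ind W'\simeq W'(n)\circ\ind I$, since the trivial module functor and $\ind$ are maps of $\cV$-algebras. At $S$ this is a finite sum over the partitions of $S$ into $n$ blocks. Dualizing shows that the action map $\bD W'(n)\circ K_jQ\to\bD W'$ is an equivalence, which is the second claim.

For such $W'$, the map $\Map(W,W')\to\Map(\bD W',\bD W)$ is the duality equivalence
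\[\Map_{\Sigma_n}((\ind W)(n),W'(n))\simeq\Map_{\Sigma_n}(\bD W'(n),\bD W(n)).\]
By exactness it is an equivalence whenever $W'$ has bounded arity. In general $W'\simeq\lim_n\tau_{\leq n}W'$ and $\bD W'\simeq\colim_n\bD\tau_{\leq n}W'$, so $\bD$ is fully faithful.

Let $N$ be a $K_jQ$-module of finite type. Attaching generators one arity at a time gives $N\simeq\colim_n N_n$, where $N_{-1}=0$ and $N_n/N_{n-1}$ is free on a dualizable object in arity $n$. By induction $N_n\simeq\bD W_n$ for a tower $(W_n)$ that stabilizes in each arity. Then $N\simeq\bD(\lim_n W_n)$.
\end{proof}

\begin{lemma}\label{lem:Ddual}
A module $Z\in\cR_{\geq2}$ of finite type is codualizing if and only if $\bD Z$ is dualizing.
\end{lemma}
\begin{proof}
The map $A\to I$ identifies $\partial I$ with the unit $\one$ of $\cR$, so its $U$-module structure is given by an augmentation $U\to\one$. Put $\delta Z:=\partial Z\otimes_U\one$, which is of finite type. By \eqref{eq:radj}, the projection $\partial(Y\otimes I)\to Y\otimes\partial I$ from \eqref{eq:leibniz} is adjoint to an equivalence $Y\otimes I\simeq\partial^r(Y\otimes\partial I)$. Hence
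\[\Hom(Z,Y\otimes I)\simeq\Hom(\delta Z,Y),\]
naturally in $Y\in\cR$. Up to a shift, this identifies the map $\gamma_*$ for $\bD Z$ at $S\amalg *$ with the composition map
\[\Hom(\delta Z,J)\otimes\Hom(J,J^{\otimes S})\to\Hom(\delta Z,J^{\otimes S}).\]
By Lemma~\ref{lem:D}, this is the image under $\bD$ of $\delta Z\to\tau_{\leq1}\delta Z$. So $\bD Z$ is dualizing if and only if $\delta Z$ is concentrated in arity one.

Since $U(0)=k$, the functor $-\otimes_U\one$ preserves the lowest nonzero arity of a $U$-module in $\Seq$, and so is conservative. Thus $\delta Z$ is concentrated in arity one if and only if $\partial Z$ is free on its part in arity one. Now apply Observation~\ref{obs:codual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
A dualizing or codualizing module that is invertible in arity two is of finite type. Proposition~\ref{prop:psi} and Lemmas~\ref{lem:D} and~\ref{lem:Ddual} therefore show that $\bD\Psi$ is the required equivalence. By \eqref{eq:two} we have $\bD\Psi M(2)\simeq M(2)^\vee\otimes S^{\sigma-1}\otimes S^{j+j\sigma}$, naturally in $M$.
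\end{proof}

\section{Examples of cyclic structures}\label{sec:ex}

\subsection{Commutative and associative Frobenius algebras}
We first take $\cV=\cS$ and $X=*$, where we recover graph versions of two of the statements announced by Barkan and Steinebrunner. By \cite{Zet}, a one-coloured $\infty$-operad in Lurie's sense gives an operad in our sense with the same algebras, and its right modules are the presheaves on its monoidal envelope.

For a cyclic operad $O$, let $\mathrm{Gr}_O\subseteq\Env(O)$ be the full subcategory on the objects $F_OS$. Its mapping spaces are the spaces of decorated graphs from Theorem~\ref{thm:env} and Observation~\ref{obs:cycenv}. The functors $\Map(F_OS,-)$ preserve colimits and are jointly conservative, so $\Env(O)\simeq\PSh(\mathrm{Gr}_O)$. For any small symmetric monoidal $\infty$-category $\cD$ we can apply Theorem~\ref{thm:class} to $\PSh(\cD)$. It identifies symmetric monoidal functors $\mathrm{Gr}_O\to\cD$ with the Frobenius algebras whose underlying object lies in $\cD$.

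\begin{example}
Let $Q=E_\infty$, and let $M$ be the terminal presheaf on finite sets. There is a unique $b$, and it is nondegenerate. Since $M$ is represented by the one-point set, we have $M\circ_QA\simeq A$. So functors out of $\mathrm{Gr}_O$ are $E_\infty$-algebras $A$ with a map $A\to\one$ such that $A\otimes A\to A\to\one$ is perfect.
\end{example}

\begin{example}
Let $Q=E_1$ and $M(S)=\mathrm{Emb}^+(S\times\mathbb R,S^1)_{hSO(2)}$. For nonempty $S$ this is the set of cyclic orders on $S$. There is again a unique $b$, and it is nondegenerate because cyclic orders on $S\amalg *$ correspond to linear orders on $S$. Here $\mathrm{Gr}_O$ is built from ribbon graphs. Functors out of it are $E_1$-algebras $A$ with an $SO(2)$-invariant trace $\int_{S^1}A\to\one$ that induces a perfect pairing. This is the ribbon graph form of Costello's classification \cite{Cos}, with an arbitrary target.
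\end{example}

\subsection{The spectral Lie operad}
Finally, we determine all cyclic structures on the spectral Lie operad. We return to the setting of \S\ref{sec:koszul}.

\begin{defn}
Let $\mathrm{Com}_k$ be the nonunital commutative operad in $\Mod_k$, and set $\mathrm{Lie}^{(d)}_k:=K_{d+1}\mathrm{Com}_k$. Its object of binary operations is $k\otimes S^{(d+1)\sigma-1}$, so the bracket has degree $d$. For the sphere spectrum and $d=-1$ this is the spectral Lie operad \cite{Chi}.
\end{defn}

A \emph{$k$-orientation} of the virtual bundle $m\sigma$ on $BC_2=\mathbb{RP}^\infty$ is a pointed nullhomotopy of the map $BC_2\to\Pic(k)$ that classifies $k\otimes S^{m\sigma-m}$. Equivalently, it is a Thom class that restricts to $1$ on a fibre.

\begin{thm}\label{thm:lie}
The space of cyclic structures on $\mathrm{Lie}^{(d)}_k$ is equivalent to the space of $k$-orientations of $(d+2)\sigma$.
\end{thm}

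\begin{lemma}\label{lem:com}
The twist identifies $\Tw(\mathrm{Com}_k)\to\Pic(k)^{BC_2}$ with the map $\Pic(k)\to\Pic(k)^{BC_2}$ given by trivial actions.
\end{lemma}
\begin{proof}
A right $\mathrm{Com}_k$-module in arities at least two is a presheaf on the category $\mathrm{Surj}_{\geq2}$ of finite sets with at least two elements and surjections. It is dualizing precisely when it inverts the maps $S\to\{s,\bullet\}$ that collapse the complement of a point. By two-out-of-three, it then inverts every surjection with a one-point fibre. This includes all the maps in $\mathrm{Surj}_{\geq2}$ that identify just two points, and every surjection is a composite of these and bijections. So the dualizing modules are the presheaves that invert all morphisms.

The natural surjections $S\leftarrow S\times\{0,1\}\to\{0,1\}$ show that $\mathrm{Surj}_{\geq2}$ is weakly contractible. Hence the constant presheaf functor identifies $\Mod_k$ with the dualizing modules, which gives the claim.
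\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
By Theorem~\ref{thm:koszul} and Lemma~\ref{lem:com} we have $\Tw(\mathrm{Lie}^{(d)}_k)\simeq\Pic(k)$, where $\ell$ has twist $\ell^\vee\otimes S^{d+(d+2)\sigma}$. By Observation~\ref{obs:untwisted}, a cyclic structure is therefore an invertible module $\ell$, with trivial action, together with an equivariant equivalence $\ell\simeq k\otimes S^{d+(d+2)\sigma}$. The choice of $\ell$ and of the underlying equivalence is contractible. What remains is a pointed nullhomotopy of the action, that is, an orientation of $(d+2)\sigma$.
\end{proof}

\begin{cor}\label{cor:lie}
The operad $\mathrm{Lie}^{(d)}_k$ admits a cyclic structure
\begin{enumerate}
\item for $k=\mathbb Z$ if and only if $d$ is even, in which case the structure is unique;
\item for $k=KO$ if and only if $d\equiv2\pmod4$;
\item for $k$ the sphere spectrum if and only if $d=-2$.
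\end{enumerate}
\end{cor}
\begin{proof}
Put $m=d+2$. The total Stiefel--Whitney class of $m\sigma$ is $(1+x)^m\in\mathbb F_2[[x]]$. A $\mathbb Z$-orientation exists exactly when $w_1=0$, and the space of them is then contractible because $\mathrm{GL}_1(\mathbb Z)$ is discrete. A $KO$-orientation exists exactly when $w_1=w_2=0$, that is, when $4$ divides $m$. An orientation over the sphere trivializes the stable spherical fibration, and so forces $(1+x)^m=1$. This holds only for $m=0$, and the zero bundle is orientable.
\end{proof}

\end{document}
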